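\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Prior-Free Learning against Follower Deception\\ in Stackelberg Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A leader who learns from a follower's behavior gives him a reason to deceive her. Optimal policies against such deception have been studied mainly for a leader who knows the follower's possible payoffs and their probabilities. Even then, the optimal value is hard to compute. We show that a leader who meets a sequence of followers needs neither this knowledge nor this computation. She knows only her own payoffs and sees only the followers' actions. Each follower plays with her for polynomially many rounds, deceives as he likes, and chooses any approximate best response to her policy. The only condition on his payoffs is that no action guarantees him almost his highest payoff. We give a polynomial-time algorithm that competes with the best policy in hindsight, where this policy may have any horizon and any complexity and has ties broken in its favor. On $N$ followers of $k$ unknown types the regret is $\eps N+\widetilde O(\sqrt{kN})$ for any chosen $\eps$, and the order $\sqrt{kN}$ is optimal. The result extends to continuous type spaces. There, exponentially many followers are necessary and sufficient in general, and polynomially many suffice when the payoff entries are independent.
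\end{abstract}

\section{Introduction}
\label{sec:intro}

A leader in a Stackelberg game rarely knows the follower's payoffs, and a long line of work lets her learn them from his responses. Gan et al.~\cite{gan19} observed that the follower can exploit this by responding as a different type would. The exploit is powerful: against a trusting leader, he can induce any strategy profile that gives her at least her maximin utility~\cite{birmpas}. Gan et al.\ therefore asked for the best strategy that a leader can learn from a deceitful follower. They answered in a model where the leader has a finite list of types and a prior over it, and where the follower keeps imitating one listed type. They left open what can be done without a prior, with a continuum of types, when the prior must be learned from the interaction, and when the follower may stop imitating.

The last restriction is removed by letting the leader commit to a policy for a repeated game, in which the follower may play any sequence of actions. Arunachaleswaran, Collina and Schneider~\cite{acs25} studied this model with a known prior over $k$ types. For an $m\times n$ game they find an $\eps$-optimal policy in time $(mnk/\eps)^{O(\min\{mn,k\})}$. They obtain polynomial time for the worst-case objective and for no-regret policies, and leave the expected-utility objective open. Their guarantees also rely on ties being broken in the leader's favor.

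Dropping the prior as well appears to make the problem much harder. The payoffs must be inferred from agents who gain by hiding them. The inference is inexact, while an optimal policy depends on exact ties. And the optimum is intractable even with complete information. \emph{Can a leader who knows nothing about her followers efficiently learn to do as well as an optimal leader who knows their distribution?} We show that she can.

\subsection{Our Contribution}

The leader meets $N$ followers one after another and plays $T$ rounds with each. We call a payoff matrix \emph{$\gamma$-responsive} if every follower action, against some leader action, pays at least $\gamma$ less than the largest entry. Almost every matrix is $\gamma$-responsive for some $\gamma>0$. Our main result is the following.

\begin{quote}
\textbf{Main result (Theorem~\ref{thm:main}).} For every $\eps>0$ there are a horizon $T$ and an inverse tolerance $1/\tau$, both polynomial in $m,n,1/\eps,1/\gamma$ and $\log k$, and a polynomial-time algorithm with the following guarantee. Suppose the followers have at most $k$ unknown $\gamma$-responsive payoff matrices, arrive in any order, and play arbitrary $\tau$-best responses. Then the leader's regret against the best policy in hindsight is at most
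\[
\eps N+O\Big(\sqrt{kN\log\tfrac{mn}{\eps\gamma}}\Big).
\]
\end{quote}

Section~\ref{sec:example} illustrates the ideas and Section~\ref{sec:model} defines the model. In Section~\ref{sec:learning} we first show that the benchmark is hard to approximate and that regret $\Omega(\sqrt{kN})$ is unavoidable. We then give the algorithm. It pays followers with short periods in which they choose the leader's action, which makes it strictly profitable for them to reveal their payoffs and to break near-ties in her favor. It also never checks whether its threats can be carried out, which is the intractable step. A follower who profits from an empty threat thereby gives the leader a certificate that it was empty. A single potential function bounds both the number of these events and the cost of not knowing the type frequencies.

Section~\ref{sec:continuous} treats arbitrary priors over payoff matrices. We show that $(mn/(\eps\gamma))^{O(mn)}$ followers suffice, that $2^{\Omega(mn)}$ can be necessary, and that polynomially many suffice for independent entries.

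\subsection{Additional Applications and Related Work}

The model describes an agency that polices many offenders, or a platform that deals with many sellers, each of whom studies the rules and games them. In security games, responsiveness holds when every action of the attacker can be made costly by the defender.

The closest work is~\cite{acs25}, which builds on the menus of~\cite{acs24}. We use its benchmark. We do not settle its question for a single follower, since our algorithm needs a sequence of them. Albert et al.~\cite{albert} give a mixed integer program for dynamic policies with a known prior. Gan, Han, Wu and Xu~\cite{ganhan} optimize one-shot randomized menus, also with a known prior.

Online learning against sequences of followers began with Balcan et al.~\cite{balcan}; see~\cite{personnat} for recent bounds. There the types are known, each follower responds once, and the benchmark is a single mixed strategy. If the types are unknown and only actions are observed, no-regret learning is impossible in that model~\cite{bollini}. Even for one truthful type, exponentially many best-response queries may be needed~\cite{peng}. Our followers stay for many rounds and plan ahead, and this is what allows us to avoid both barriers. Han, Albert and Xu~\cite{han} use menus to learn an agent's type. Haghtalab et al.~\cite{haghtalab} and Wu, Zhong and Yang~\cite{wu} learn against agents who discount the future. Their benchmarks are an optimal one-shot commitment or mechanism.

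Several ingredients are borrowed. The idea of letting the opponent expose an infeasible target comes from the worst-case algorithm of~\cite{acs25} and from semi-separation~\cite{daskalakis}. Rewards at the end of a finitely repeated game appear in~\cite{benoit,collina}. Sharing revenue to make incentives robust is an idea of Nisan, reported in~\cite{chawla}; here we do it without money. Our interview is the spherical scoring rule. The learner combines continuous exponential weights~\cite{cover} with centroid cuts~\cite{bertsimas}. The lower bound uses a set system in the manner of~\cite{dughmi}, and the result for independent entries parallels~\cite{gonczarowski}.

\section{A Motivating Example}
\label{sec:example}

A defender patrols one of two areas in each round. A poacher either stays home or hunts. Type $A$ hunts only in area~1 and type $B$ only in area~2. A poacher gets $1$ if he hunts while his area is unpatrolled, and $0$ otherwise. The defender gets $1$ if he stays home, and $0$ otherwise.

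If the poacher must keep imitating the type that he reports, the defender gets $1$. She patrols the area of the reported type, and staying home is a best response for that type.

Now let the poacher behave freely, and fix any policy of the defender. If he hunts in every round, the average utilities of the two types sum to $1$. Their best-response utilities therefore satisfy $c_A+c_B\ge1$. The two players' payoffs sum to at most $1$, so under a prior $\pi$ the defender gets at most $\max\{\pi_A,\pi_B\}$. She attains this by always patrolling the area of the more common type. Thus the quantity worth learning is the frequency of the types, and one poacher cannot reveal it.

\paragraph{Remarks}
(i) When area~1 is always patrolled, type $A$ is indifferent and might hunt anyway. The defender can promise to leave area~1 open in the last $1\%$ of the rounds if he has stayed home until then. This breaks the tie at little cost.

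(ii) The defender can spend a few rounds offering a choice whose answer reveals the poacher's type. If the answer is used only against later poachers, he has no reason to lie.

(iii) Suppose she wrongly believes that she can hold both types to utility $0$. When a poacher keeps hunting, she tries to punish both types at once and finds that she cannot hold their average below $1/2$. She has then learned the constraint $c_A+c_B\ge1$. In large games such constraints are hard to find, and we let the followers find them.

\section{The Model}
\label{sec:model}

\subsection{Repeated Stackelberg Game Basics}

The leader has $m\ge2$ actions (rows) and the follower has $n\ge2$ actions (columns). Let $d=mn$. The leader's payoff matrix $u^L$ and the follower's payoff matrix $u$, his \emph{type}, lie in $[0,1]^{m\times n}$. An \emph{outcome} is a distribution $\phi$ over the $d$ action profiles, and $u(\phi)$ denotes expected payoff.

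A \emph{policy} $\sigma$ with horizon $T$ maps each sequence of fewer than $T$ follower actions to a mixed strategy in $\Delta_m$. The follower sees $\sigma$ and chooses a sequence $j_1,\dots,j_T$. With $\mathbf x_t=\sigma(j_1,\dots,j_{t-1})$, the resulting outcome is $\frac1T\sum_t\mathbf x_t\otimes\mathbf e_{j_t}$. Let $\M(\sigma)$ be the finite set of outcomes that he can produce. A sequence is a \emph{$\tau$-best response} if its outcome $\phi$ satisfies $u(\phi)\ge\max_{\psi\in\M(\sigma)}u(\psi)-\tau$.

Let $V_\tau(\sigma,u)$ be the leader's \emph{highest} utility over the $\tau$-best responses of type $u$. For a distribution $\pi$ over types, define
\[
\OPT_\tau(\pi)=\sup_\sigma\ \E_{u\sim\pi}V_\tau(\sigma,u),
\]
where the supremum is over all policies of all horizons. Constant policies are included, so $\OPT_\tau(\pi)$ is at least the leader's utility in a Bayesian Stackelberg equilibrium~\cite{conitzer}.

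We use two simple devices. First, a follower can send a \emph{message} at one bit per round, with column~1 meaning $0$ and any other column meaning $1$. The leader plays row~1 meanwhile, and reads meaningless strings as a fixed legal message.

Second, the \emph{script} of an outcome $\phi$ is a sequence of profiles $a_1,a_2,\dots$ in which $a_t$ maximizes $t\phi(a)$ minus the number of earlier uses of $a$. This maximum is positive, so no profile $a$ is used more than $t\phi(a)+1$ times in the first $t$ rounds. Hence, for all $t$ and all $f\in[0,1]^{m\times n}$,
\begin{equation}\label{eq:script}
\Big|\sum_{t'\le t}f(a_{t'})-t f(\phi)\Big|\le d .
\end{equation}

\subsection{Games with a Sequence of Deceitful Followers}

For $\ell=1,\dots,N$, the interaction proceeds as follows.
\begin{enumerate}
\item The leader announces a policy $\sigma_\ell$ with horizon $T$.
\item A follower of type $u_\ell$ plays a sequence of actions, producing an outcome $\phi_\ell$.
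\item The leader earns $u^L(\phi_\ell)$. She observes only the actions.
\end{enumerate}
The types may be chosen by an adaptive adversary. With $\hat\pi$ their empirical distribution, the leader's \emph{regret} is
\[
N\cdot\OPT_\tau(\hat\pi)-\sum_\ell u^L(\phi_\ell).
\]

A type $u$ is \emph{$\gamma$-responsive} if every column contains an entry of at most $\max_a u(a)-\gamma$. The sequence of followers is \emph{$k$-regular}, for given $\gamma$ and $\tau$, if it can be partitioned into at most $k$ classes, each of one of two kinds:
\begin{itemize}
\item a set of followers who play $\tau$-best responses and whose types are $\gamma$-responsive and pairwise within $\tau$ in every entry;
\item a single \emph{exceptional} follower, whose type and play are arbitrary.
\end{itemize}

\paragraph{Remarks}
Ties favor the benchmark, whereas our leader must cope with every $\tau$-best response. Some condition like responsiveness is then necessary. A follower with constant payoffs can hold her to her maximin utility, while the benchmark gets her largest payoff.

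\subsection{Enforceability}

Fix matrices $r_1,\dots,r_k\in[0,1]^{m\times n}$. For $\lambda\in\Delta_k$ let
\[
\val(\lambda)=\min_{\mathbf x\in\Delta_m}\max_{j}\sum_\theta\lambda_\theta\, r_\theta(\mathbf x,j).
\]
A vector $c\in\mathbb R^k$ is \emph{enforceable} if $\lambda\cdot c\ge\val(\lambda)$ for all $\lambda\in\Delta_k$. By the minimax theorem, this holds if and only if for every $\mathbf y\in\Delta_n$ there is an $\mathbf x$ with $r_\theta(\mathbf x,\mathbf y)\le c_\theta$ for all $\theta$. The next proposition restates the characterization in~\cite{acs24,acs25}.

\begin{proposition}\label{prp:menu}
(i) For every policy $\sigma$, the vector $c_\theta=\max_{\phi\in\M(\sigma)}r_\theta(\phi)$ is enforceable.
(ii) Let $c$ be enforceable, and let outcomes $\phi_\theta$ satisfy $r_\theta(\phi_\theta)=c_\theta\ge r_\theta(\phi_\beta)$ for all $\theta,\beta$. Then $\OPT_\tau(\pi)\ge\sum_\theta\pi_\theta u^L(\phi_\theta)$ for every $\tau>0$ and every prior $\pi$ on these types.
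\end{proposition}
\begin{proof}
(i) Draw the follower's actions independently from his optimal strategy in the zero-sum game $\sum_\theta\lambda_\theta r_\theta$. The resulting outcome satisfies $\val(\lambda)\le\E\sum_\theta\lambda_\theta r_\theta(\phi)\le\lambda\cdot c$.

(ii) The follower names some $\beta$, and the leader plays the script of $\phi_\beta$. If he leaves it, she switches to Blackwell's strategy~\cite{blackwell}, which holds every type $\theta$ to $c_\theta$ per round up to a total error $O(\sqrt T)$. As $T\to\infty$, no sequence gives type $\theta$ more than $c_\theta+o(1)$. Following the script of $\phi_\theta$ gives him $c_\theta-o(1)$ and gives the leader $u^L(\phi_\theta)-o(1)$.
\end{proof}

\section{Learning the Optimal Policy}
\label{sec:learning}

\subsection{Hardness of Approximation and a Regret Lower Bound}

We first record that the benchmark is intractable. In \emph{zero-sum signaling}, the input is a list of matrices $R_\theta$ with a full-support prior $\pi$. The optimal value is the concave envelope of $\val$ at $\pi$, which by duality is $S=\min\{\pi\cdot c: c\text{ enforceable}\}$. Approximating $S$ within an inverse polynomial is NP-hard. Under the Exponential Time Hypothesis, there is a constant additive error that no polynomial-time algorithm achieves~\cite{rubinstein,bhaskar}.

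\begin{proposition}\label{prp:hard}
The same hardness holds for approximating $\OPT_\tau(\pi)$ within an additive $\eps$, where $0<\tau\le\eps$, even if $\pi$ is given explicitly and all types are $\frac12$-responsive.
\end{proposition}
\begin{proof}
Rescale each $R_\theta$ into $[0,\frac12]$ by a common affine map. The rows of the new game are pairs $(i,p)$, where $p$ is a type or $0$. In an original column $j$, type $\theta$ gets $R_\theta(i,j)$ and the leader gets $0$. Add one new column. In it, the leader gets $1$ if $p=0$, type $\theta$ gets $1$ if $p=\theta$, and all other payoffs are $0$.

The leader's payoff and any type's payoff sum to at most $1$. So Proposition~\ref{prp:menu}(i) gives $\OPT_\tau(\pi)\le1-S+\tau$. Conversely, take $c\in[0,\frac12]^k$ attaining $S$. It stays enforceable, using $p=0$. Let $\phi_\theta$ use the new column, with $p=\theta$ with probability $c_\theta$ and $p=0$ otherwise. Proposition~\ref{prp:menu}(ii) gives $\OPT_\tau(\pi)\ge1-S$.
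\end{proof}

The second limit is statistical. It holds for any horizon and even if the set of types is known.

\begin{theorem}\label{thm:lower}
Let $D$ be a positive multiple of $8$ with $D<(m-1)(n-1)$, and let $k\le\min\{N,2e^{D/32}\}$ be a positive even integer. There are an $m\times n$ game and a distribution over $k$ types, all $\frac14$-responsive, such that for every $\tau>0$ every algorithm has expected regret at least $\sqrt{kN}/24$ against independent draws of exactly best-responding followers.
\end{theorem}
\begin{proof}
We give follower payoffs in $[-1,1]$, to be mapped affinely to $[0,1]$. Outside row~1 and column~1, call one profile the \emph{payment} and $D$ others \emph{goods}. The payment gives $1$ to the leader and $-1$ to every type. Goods give $0$ to the leader, and all remaining profiles give $0$ to everyone.

Let $q=k/2$. Choose sets $S_1,\dots,S_q$ of $D/2$ goods each, with pairwise intersections of size at most $3D/8$. Random sets work with positive probability, since by Hoeffding's inequality a given pair fails with probability at most $e^{-D/16}$. Type $H_i$ gets $1$ from goods in $S_i$ and $-1$ from other goods. Type $L_i$ gets half as much from each good. Draw $H_i$ with probability $\frac2{3q}$ and $L_i$ with probability $\frac1{3q}$.

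\emph{The algorithm.} Fix a policy and an index $i$. For the best responses of $H_i$ and $L_i$, let $p_H,p_L$ be the probabilities of the payment, and let $y_H,y_L$ be the expected payoffs from goods as valued by $H_i$. Type $L_i$ can secure $0$ in column~1, so $y_L\ge2p_L$. Type $H_i$ can copy $L_i$, and $y_H\le1-p_H$. Therefore
\[
1-2p_H\ \ge\ y_H-p_H\ \ge\ y_L-p_L\ \ge\ p_L .
\]
So $\frac23p_H+\frac13p_L\le\frac13$, and the algorithm earns at most $N/3$ in expectation.

\emph{The benchmark.} For each $i$, offer the outcome that is the payment with probability $p_i\in\{\frac12,\frac13\}$ and otherwise a uniform good from $S_i$. At $p_i=\frac12$, assign it to $H_i$ and assign the profile $(1,1)$ to $L_i$. At $p_i=\frac13$, assign it to both. Types with another index value a uniform good from $S_i$ at no more than $\frac12$, so they get at most $0$ from this offer. Each type gets at least $0$ from his own outcome and weakly prefers it to the others. Row~1 enforces these utilities, so Proposition~\ref{prp:menu}(ii) applies.

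If $H_i$ and $L_i$ occur $N_i$ and $N_i'$ times, the better choice of $p_i$ earns $\frac13(N_i+N_i')+\frac16X_i^+$, where $X_i=N_i-2N_i'$. This variable has mean $0$ and variance $\nu=2N/q\ge4$, and $\E X_i^4\le3\nu+3\nu^2\le4\nu^2$. H\"older's inequality gives $\E X_i^+=\frac12\E|X_i|\ge\sqrt\nu/4$. The expected benchmark is thus at least $N/3+q\sqrt\nu/24=N/3+\sqrt{kN}/24$.
\end{proof}

\subsection{Policies That Elicit and Reward}
\label{sec:policies}

Fix $k$ and $\eps,\gamma\in(0,1]$. We may assume that $1/\eps$ and $1/\gamma$ are integers. Set
\begin{equation}\label{eq:param}
g=\frac\gamma m,\qquad \delta=\frac{\eps^2g}{10^4d},\qquad \tau=\delta^4,\qquad Q=\frac{16d}{\delta^2}.
\end{equation}
Our policies receive two messages. The first has $h_1=\lceil d\log_2(2Q+1)\rceil+\lceil\log_2m\rceil$ bits and the second has $h_2=\lceil\log_2k\rceil+\lceil\log_2m\rceil$ bits. Let $h=h_1+h_2$, and take any horizon
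\[
T\ge T_0:=(2d+h+1)/\tau .
\]
Define the block lengths $B=\lceil\eps T/10\rceil$, $P=\lfloor gB/2\rfloor$ and $M=T-2B-P-h$. These choices give
\begin{equation}\label{eq:lengths}
P\ge\frac{\eps gT}{40},\qquad T-M\le0.3\,\eps T,\qquad d+1+\frac{\ln k}{\delta}\le\delta M .
\end{equation}

\paragraph{Normalization}
Behavior can reveal a type only up to a positive affine map. For a $\gamma$-responsive $u$ with average entry $\bar u$, let
\[
s=\|u-\bar u\|_2,\qquad u^\circ=(u-\bar u)/s,\qquad \hat u=(1+u^\circ)/2\in[0,1]^{m\times n},
\]
where matrices are treated as vectors in $\mathbb R^d$. Then $g\le\gamma/\sqrt2\le s\le\sqrt d/2$. Differences in $u$ equal $2s$ times the corresponding differences in $\hat u$. Using $\big\|\frac a{\|a\|}-\frac b{\|b\|}\big\|\le\frac{2\|a-b\|}{\|a\|}$, we see that two $\gamma$-responsive types within $\tau$ of each other satisfy
\begin{equation}\label{eq:close}
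\|\hat u-\hat u'\|_\infty\le\sqrt d\,\tau/g\le\delta/4 .
\end{equation}

\paragraph{Settlements}
A \emph{settlement with reward} $w\in[0,1]$ lasts $B$ rounds. In the first $\lfloor wB\rfloor$ of them, the leader plays a row that the follower named earlier. In the rest she plays uniformly at random. Let $b(u)$ be the follower's best payoff against uniform play, and let $G(u)=\max_au(a)-b(u)$. With the best choice of row and columns, his total payoff in the settlement is
\[
B\,b(u)+\lfloor wB\rfloor\, G(u).
\]
Responsiveness gives $G(u)\ge g$. So the reward acts as money for every responsive follower, although the leader does not know his payoffs.

\medskip
Each of our policies has two parts. The leader's play in either part depends only on the follower's actions in that part. A $\tau$-best responder therefore cannot gain more than $\tau T$ in total by changing his play in one part.

\paragraph{Part I: the interview}
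The follower names a row and a vector $z'\in\frac1Q\mathbb Z^d$ with $\|z'\|_2\le1$. Let $z$ be $z'$ minus its average entry. Then $\|z\|_2\le1$, so $\psi_z=(1+z)/d$ is an outcome. The leader plays the rows of the script of $\psi_z$ for $P$ rounds. A settlement follows, with reward $1$ if the follower played all the scripted columns and $0$ otherwise. The leader's \emph{estimate} of his type is $r=(1+z)/2$.

\begin{lemma}\label{lem:interview}
If a $\gamma$-responsive follower plays a $\tau$-best response, then $\|r-\hat u\|_\infty\le\delta/4$.
\end{lemma}
\begin{proof}
Consider the following reference play. The follower reports $u^\circ$ rounded toward zero, which yields a vector $z^*$. He follows the script and uses the settlement optimally. Since the entries of $u^\circ$ sum to zero, $\langle u^\circ,z^*\rangle\ge1-\sqrt d/Q\ge1-\delta^2/16$.

The reference play earns at least $Bb(u)+BG(u)$. Any play that leaves the script earns at most $h+P+Bb(u)$. The difference is at least $gB/2-h>\tau T$, so the follower stays on the script of the vector $z$ that he reports. Comparing his play with the reference play and using~\eqref{eq:script},
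\[
P\big(u(\psi_{z^*})-u(\psi_z)\big)\le h+2d+\tau T\le2\tau T .
\]
Now $u(\psi_z)=\bar u+s\langle u^\circ,z\rangle/d$. Hence
\[
\langle u^\circ,z^*-z\rangle\le\frac{2\tau Td}{sP}\le\frac{80d\tau}{\eps g^2}\le\frac{\delta^2}{16}.
\]
It follows that $\|u^\circ-z\|_2^2\le2(1-\langle u^\circ,z\rangle)\le\delta^2/4$, and $r-\hat u=(z-u^\circ)/2$.
\end{proof}

\paragraph{Part II: executing a plan}
The leader holds a list of $\kappa\le k$ \emph{representatives} $r_1,\dots,r_\kappa\in[0,1]^{m\times n}$, and $\val$ now refers to this list. A \emph{plan} is a point $(v,c)\in[0,1]^{2\kappa}$ such that for every $\theta$ there is an outcome $\phi_\theta$ with
\begin{equation}\label{eq:plan}
u^L(\phi_\theta)\ge v_\theta-\delta,\qquad r_\theta(\phi_\theta)\ge c_\theta-4\delta,\qquad r_\beta(\phi_\theta)\le c_\beta+\delta\ \text{ for all }\beta .
\end{equation}
Plans form a polytope, and the outcomes $\phi_\theta$ can be found by linear programming. We do not require $c$ to be enforceable.

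To execute a plan, the leader lets the follower name a row and a representative $\beta$. In the next $M$ rounds she plays the script of $\phi_\beta$ for as long as he plays its columns. If he leaves the script, she punishes him for the rest of these $M$ rounds. A settlement follows. Its reward is $0$ if he left the script, and otherwise
\[
w_\beta=\big(1+u^L(\phi_\beta)\big)/2 .
\]

The punishment gives each representative an initial weight of $1$. In round $t$, let $\lambda_t$ be the vector of normalized weights. The leader plays a strategy $\mathbf x_t$ that attains $\val(\lambda_t)$. She then multiplies the weight of each $\theta$ by $1+\delta a_\theta$, where $a_\theta\in[-1,1]$ is $r_\theta(\mathbf x_t,j_t)-c_\theta$ rounded down to a multiple of $\delta$. The multiplicative weights bound~\cite{arora} says that the total gain of any $\theta$ exceeds the total $\lambda_t$-weighted gain by at most $\delta$ per round plus $(\ln k)/\delta$. Rounding costs another $\delta$ per round. So, summing over the punishment rounds, every $\theta$ satisfies
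\begin{equation}\label{eq:mw}
\sum_t\big(r_\theta(\mathbf x_t,j_t)-c_\theta\big)\le\sum_t\big(\val(\lambda_t)-\lambda_t\cdot c+2\delta\big)+\frac{\ln k}\delta .
\end{equation}
We call $\lambda_t$ a \emph{refutation} of the plan if $\val(\lambda_t)>\lambda_t\cdot c+2\delta$. The leader can recognize a refutation when it occurs.

\begin{lemma}\label{lem:execute}
Suppose a $\gamma$-responsive follower with $\|\hat u-r_\theta\|_\infty\le\delta$ plays a $\tau$-best response. Then either a refutation occurs, or the leader earns at least $v_\theta-\eps/2$.
\end{lemma}
\begin{proof}
Assume that no refutation occurs. We bound the follower's total over the $M$ main rounds, first measured by $r_\theta$. By~\eqref{eq:script} and~\eqref{eq:plan}, the first $t$ rounds of any offered script give at most $t(c_\theta+\delta)+d$. The round in which he leaves the script gives at most $1$. By~\eqref{eq:mw}, $t'$ punishment rounds give at most $t'(c_\theta+4\delta)+(\ln k)/\delta$. By~\eqref{eq:lengths}, his total is at most $M(c_\theta+5\delta)$. Following the script of $\phi_\theta$ would give at least $M(c_\theta-4\delta)-d\ge M(c_\theta-5\delta)$.

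Measured by $\hat u$, each total changes by at most $\delta M$. So in these rounds his actual play beats the script of $\phi_\theta$ by at most $12\delta M$ under $\hat u$, and by at most $12\delta\sqrt d\,T$ under $u$.

Let $w$ be the reward that he receives. He could instead name $\theta$, follow its script and use the reward $w_\theta$ optimally. If $w<w_\theta$, this would gain at least $g((w_\theta-w)B-1)$ in the settlement and lose at most $h$ in the message rounds. Since he plays a $\tau$-best response,
\[
(w_\theta-w)\,gB\le12\delta\sqrt d\,T+h+1+\tau T\le14\delta dT .
\]
In all cases, therefore, $w\ge w_\theta-140\delta d/(\eps g)=w_\theta-0.014\eps$. This is positive because $w_\theta\ge\frac12$. So he followed the whole script of some $\phi_\beta$, and $u^L(\phi_\beta)\ge u^L(\phi_\theta)-0.028\eps$. The leader's payoffs are nonnegative, so by~\eqref{eq:script} and~\eqref{eq:lengths} she earns at least
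\[
\frac{M\,u^L(\phi_\beta)-d}{T}\ \ge\ v_\theta-2\delta-0.328\,\eps\ \ge\ v_\theta-\eps/2 .\qedhere
\]
\end{proof}

The next lemma shows that every policy is represented by a small box of plans. For a policy $\sigma$ of any horizon, define
\[
c^\sigma_\theta=\max_{\phi\in\M(\sigma)}r_\theta(\phi),\qquad
v^\sigma_\theta=\max\{u^L(\phi):\phi\in\M(\sigma),\ r_\theta(\phi)\ge c^\sigma_\theta-3\delta\}.
\]
These two numbers depend only on $\sigma$ and $r_\theta$, and not on the rest of the list.

\begin{lemma}\label{lem:box}
(i) Every $(v,c)\in[0,1]^{2\kappa}$ within $\delta$ of $(v^\sigma,c^\sigma)$ in each coordinate is a plan, and satisfies $\lambda\cdot c\ge\val(\lambda)-\delta$ for all $\lambda\in\Delta_\kappa$.
(ii) If $u$ is $\gamma$-responsive and $\|\hat u-r_\theta\|_\infty\le\delta$, then $V_\tau(\sigma,u)\le V_{5\tau}(\sigma,u)\le v^\sigma_\theta$.
\end{lemma}
\begin{proof}
(i) The outcomes that attain the values $v^\sigma_\theta$ satisfy~\eqref{eq:plan}. The vector $c^\sigma$ is enforceable by Proposition~\ref{prp:menu}(i).
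(ii) A $5\tau$-best response for $u$ is within $5\tau/(2s)\le\delta$ of optimal for $\hat u$. It is therefore within $3\delta$ of optimal for $r_\theta$.
\end{proof}

\subsection{A Polynomial-Time Algorithm}

We use two standard facts about log-concave distributions~\cite{applegate,lovasz}.
\begin{itemize}
\item[(F1)] Every half-space that contains the mean of a log-concave distribution has probability at least $1/e$.
\item[(F2)] Let $Z\subseteq[0,1]^p$ be a convex body given by a membership oracle and an inscribed ball of radius $\rho$. One can sample a point of $Z$ from the density proportional to $e^{\langle a,z\rangle}$, up to total variation error $\xi$, in time polynomial in $p$, $\|a\|$, $1/\rho$ and $\log(1/\xi)$.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $\delta$ and $\tau$ be as in~\eqref{eq:param}, and let $T\ge T_0$, $k\le N$ and $\xi>0$. There is a randomized algorithm that is given only $u^L$ and the parameters, and observes only the followers' actions, with the following guarantee. On every $k$-regular sequence, with probability at least $1-\xi$, its regret is at most
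\[
\eps N+10\sqrt{kN\ln(1/\delta)} .
\]
Its running time is polynomial in $m,n,N,T,1/\eps,1/\gamma,\log(1/\xi)$ and the bit length of $u^L$.
\end{theorem}

\begin{proof}
Put $\Lambda=k\ln(1/\delta)$. If $N<100\Lambda$, the bound exceeds $N$ and holds trivially. Otherwise fix a rational $\eta$ with $2\sqrt{\Lambda/N}\le\eta\le4\sqrt{\Lambda/N}$, and note that $\eta\le0.4$.

\paragraph{The algorithm.}
The leader keeps a list of representatives, a counter $q_\theta$ for each of them, and a set of stored refutations. All are initially empty. Let $Z$ be the set of plans for the current list that satisfy $\lambda\cdot c\ge\val(\lambda)-\delta$ for every stored $\lambda$. Older vectors $\lambda$ are padded with zeros. Let $\mu$ be the distribution on $Z$ with density proportional to $\exp(\eta\sum_\theta q_\theta v_\theta)$, and let $(\bar v,\bar c)$ be its mean.

Before each follower, she computes a point $(v,c)\in Z$ within $\delta$ of $(\bar v,\bar c)$ in every coordinate. She announces the policy consisting of the interview and the execution of $(v,c)$. While the list is empty, she plays row~1 throughout Part~II. Afterwards she applies the first of the following rules that fits.
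\begin{enumerate}
\item \emph{Refuted.} If a refutation occurred, she stores one.
\item \emph{Matched.} If the estimate $r$ is within $3\delta/4$ of some $r_\theta$ in every entry, she increases one such counter $q_\theta$ by $1$.
\item \emph{New.} Otherwise she adds $r$ to the list, with counter $0$.
\end{enumerate}
By Lemma~\ref{lem:interview} and~\eqref{eq:close}, the estimates of two followers in the same class are within $3\delta/4$ of each other. So each class adds at most one representative, and the list never has more than $k$ members. Moreover, a non-exceptional follower who is matched to $\theta$ has $\|\hat u-r_\theta\|_\infty\le\delta$.

\paragraph{Running time.}
Membership in $Z$ is a linear program. Its coefficients have polynomial bit length, because the punishment rounds its gains. By Lemma~\ref{lem:box}(i), applied to any policy, $Z$ contains a cube of side $\delta$. One more linear program finds a point $z$ with $z\pm\frac\delta2\mathbf e_i\in Z$ for all $i$, which gives an inscribed ball of radius $\delta/(2\sqrt{2k})$. By (F2) and Hoeffding's inequality, the average of $O(\delta^{-2}\log(kN/\xi))$ samples is within $\delta$ of the mean with probability at least $1-\xi/N$. It lies in $Z$ by convexity. From now on, assume that all $N$ averages are accurate.

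\paragraph{The potential.}
Let
\[
W=\int_Z\exp\Big(\eta\sum_\theta q_\theta v_\theta\Big)\,dv\,dc ,
\]
with $W=1$ for the empty list. Each rule changes $W$ as follows.
\begin{itemize}
\item A new representative replaces $Z$ by a subset of $Z\times[0,1]^2$, so $W$ does not increase.
\item A match to $\theta$ multiplies $W$ by $\E_\mu e^{\eta v_\theta}$. By Hoeffding's lemma, this is at most $e^{\eta\bar v_\theta+\eta^2/8}$.
\item A refutation satisfies $\val(\lambda)>\lambda\cdot c+2\delta\ge\lambda\cdot\bar c+\delta$. Storing it removes a half-space that contains the mean. By (F1), $W$ is multiplied by at most $1-1/e\le e^{-\eta}$.
\end{itemize}
Let $R$ be the number of refuted followers and let $I$ be the set of matched followers. For $\ell\in I$, let $\theta_\ell$ be his representative, and let $\bar v_\ell$ be the value of $\bar v_{\theta_\ell}$ when he arrived. At the end,
\[
\ln W\le\eta\sum_{\ell\in I}\bar v_\ell+\frac{\eta^2N}8-\eta R .
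\]
Now fix any policy $\sigma$. By Lemma~\ref{lem:box}(i), the final set $Z$ contains all points of the unit cube within $\delta$ of $(v^\sigma,c^\sigma)$. These have volume at least $\delta^{2k}$. Hence
\[
\ln W\ge-2\Lambda+\eta\sum_{\ell\in I}\big(v^\sigma_{\theta_\ell}-\delta\big).
\]
Combining the two bounds,
\begin{equation}\label{eq:potential}
R+\sum_{\ell\in I}\big(v^\sigma_{\theta_\ell}-\bar v_\ell\big)\le\delta N+\frac{2\Lambda}\eta+\frac{\eta N}8\le\delta N+1.5\sqrt{\Lambda N}.
\end{equation}

\paragraph{The regret.}
We bound the loss $V_\tau(\sigma,u_\ell)-u^L(\phi_\ell)$ for each follower. For a refuted or new follower it is at most $1$, and at most $k$ followers are new. For a matched, non-exceptional follower, Lemmas~\ref{lem:execute} and~\ref{lem:box}(ii) bound it by $v^\sigma_{\theta_\ell}-\bar v_\ell+\delta+\eps/2$. For a matched exceptional follower it is at most $1\le v^\sigma_{\theta_\ell}-\bar v_\ell+2$, and there are at most $k$ of these. By~\eqref{eq:potential}, the total loss is at most
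\[
(\eps/2+2\delta)N+3k+1.5\sqrt{\Lambda N}\ \le\ \eps N+2\sqrt{\Lambda N}.
\]
This holds for all $\sigma$ simultaneously, which proves the theorem.
\end{proof}

With $\eps\approx1/\sqrt N$, the horizon $T_0$ remains polynomial and the regret is $O(\sqrt{kN\log(mnN/\gamma)})$. This matches Theorem~\ref{thm:lower} up to the logarithm.

\paragraph{Remarks}
(i) The followers need not solve hard problems. The proofs compare a follower's play in each part only with an honest report or with one of the offered scripts, and he can evaluate these in polynomial time. The guarantee thus covers both efficient and computationally unbounded followers.

(ii) There is no conflict with Proposition~\ref{prp:hard}. The algorithm never learns the value of the benchmark. If the followers overlook a profitable deviation, the leader may earn more than that value.

(iii) The $N$ followers may be one agent whose payoffs change exogenously between periods, as in the poaching example of~\cite{gan19}, provided he discounts later periods by a factor $\rho<1$. Following the delay technique of~\cite{haghtalab}, run $K$ independent copies of the algorithm in rotation, where $\rho^K/(1-\rho)\le\tau$. His play in one period then changes his future utility by at most $\tau$, so an optimal agent plays a $\tau$-best response in each period. The regret is $\eps N+O(\sqrt{KkN\ln(1/\delta)})$.

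\section{Generalization to Continuous Type Spaces}
\label{sec:continuous}

Now let the types be drawn independently from an unknown prior $\pi$, supported on $\gamma$-responsive matrices. All followers play $\tau$-best responses, with $\tau$ as in~\eqref{eq:param}. We say that $N$ followers \emph{suffice} if some algorithm has expected average utility at least $\OPT_\tau(\pi)-O(\eps)$ for every prior under consideration.

\begin{theorem}\label{thm:arbitrary}
For arbitrary priors, $(mn/(\eps\gamma))^{O(mn)}$ followers suffice, with a horizon polynomial in $m,n,1/\eps$ and $1/\gamma$. For $\gamma=\frac14$ and error $\frac1{40}$, every algorithm needs $2^{\Omega(mn)}$ followers.
\end{theorem}
\begin{proof}
Partition $[0,1]^{m\times n}$ into cubes of side $\tau$. Every sequence is then $k$-regular with $k=\tau^{-d}$. The horizon $T_0$ depends only on $\log k$. Since $\E\,\OPT_\tau(\hat\pi)\ge\OPT_\tau(\pi)$, Theorem~\ref{thm:main} with $\xi=\eps$ and $N=\lceil k\ln(1/\delta)/\eps^2\rceil$ gives the upper bound.

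For the lower bound, take the distribution of Theorem~\ref{thm:lower} with $k=2^{\Omega(mn)}$. Draw a pool of $k$ followers from it, and let $\pi$ be the uniform distribution on the pool. The proof of that theorem shows that $\E\,\OPT_\tau(\pi)\ge\frac13+\frac1{24}$. If $N\le k/100$, then each arriving follower is, with probability at least $0.99$, a pool member not seen before. His type is then independent of the history, so the leader earns at most $\frac13$ from him in expectation. Her expected average utility is at most $\frac13+\frac1{100}$. For some pool, she therefore loses more than $\frac1{40}$.
\end{proof}

The exponential cost is due to correlation between payoff entries. It disappears when each entry varies independently, for example within its own interval.

\begin{theorem}\label{thm:product}
If the entries of $u$ are independent under $\pi$, with arbitrary unknown marginals, then a number of followers and a horizon polynomial in $m,n,1/\eps$ and $1/\gamma$ suffice.
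\end{theorem}
\begin{proof}
Take all possible interview estimates as representatives. There are at most $k=2^{h_1}$ of them, so $T_0$ is polynomial. Let $\mathcal D$ be the set of product distributions whose marginals are supported on multiples of $\tau$ and have probabilities that are multiples of $\tau^2/d$. Then $\ln|\mathcal D|=O(\frac d\tau\ln\frac d\tau)$. For each $\pi'\in\mathcal D$, fix a policy $\sigma(\pi')$ that attains $\OPT_{3\tau}(\pi')$ to within $\tau$.

Let $\tilde u$ be $u$ rounded down to multiples of $\tau$. For every policy $\sigma$,
\[
V_\tau(\sigma,u)\le V_{3\tau}(\sigma,\tilde u)\le V_{5\tau}(\sigma,u).
\]
The law of $\tilde u$ is within $2\tau$ of some $\pi'\in\mathcal D$ in total variation. Hence $\sigma^*=\sigma(\pi')$ satisfies $\E_\pi V_{5\tau}(\sigma^*,u)\ge\OPT_\tau(\pi)-5\tau$.

The leader runs exponential weights over these $|\mathcal D|$ policies. When a follower's estimate is $r_\theta$, she credits each $\sigma$ with the gain $v^\sigma_\theta$. With each follower she conducts the interview and executes the weighted average $(v,c)$ of the plans $(v^\sigma,c^\sigma)$. This average is a plan and its vector $c$ is enforceable, so no refutation can occur. By Lemmas~\ref{lem:interview} and~\ref{lem:execute}, she earns at least $v_\theta-\eps/2$ from each follower. The standard exponential weights bound and Lemma~\ref{lem:box}(ii) then give her a total of at least
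\[
\sum_\ell V_{5\tau}(\sigma^*,u_\ell)-\frac{\eps N}2-\sqrt{\frac{N\ln|\mathcal D|}2}.
\]
Taking expectations, with $N\ge\ln|\mathcal D|/\eps^2$, completes the proof.
\end{proof}

This last algorithm uses few followers, but it is not computationally efficient.

\section{Conclusion}

We have shown that the optimal policy against deceitful followers can be matched by an efficient leader who starts with no information about them. She needs no list of types, no prior, no restriction on the form of deception and no favorable tie-breaking. The price is regret of order $\sqrt{kN}$, which is optimal up to a logarithmic factor.

Three questions remain. Our horizon and tolerance are polynomials of high degree, and we do not know the best trade-off between $T$, $\tau$ and $\eps$. We do not know whether Theorem~\ref{thm:product} can be achieved in polynomial time. Finally, our followers do not coordinate, and it would be useful to know how large a patient coalition the leader can withstand.

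\end{document}
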